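# A short proof of the first-order transition in the Potts model with invisible colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Enter, Iacobelli and Taati proved by Pirogov–Sinai theory that the square-lattice Potts model with $q$ visible and $r$ invisible colours has a first-order transition when $q+r$ is large. We give a short proof of their whole theorem, including uniqueness of the Gibbs state at every temperature above the transition, with an explicit threshold for $q+r$. Monotonicity and the chain rule for conditional probabilities give Peierls estimates that hold at all temperatures at once. No contour models, cluster expansions, reflection positivity or self-duality are used.

## 1. Introduction

### The theorem

Fix integers $q\ge1$ and $r\ge0$, and put $Q=q+r$. Each site of $\mathbb Z^2$ has a colour in $\{1,\dots,Q\}$. The colours $1,\dots,q$ are *visible*. An edge is *satisfied* if its endpoints have the same visible colour.

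For a finite set $S$ of sites, let $E(S)$ be the set of edges with both endpoints in $S$, and $\partial S$ the set of edges with exactly one. Put $\bar E(S)=E(S)\cup\partial S$. A *border site* of $S$ is a site of $S$ incident to $\partial S$. A *box* is a set $\Lambda_n=\{-n,\dots,n\}^2$.

Let $\beta>0$ and let $\Lambda$ be a box. The Potts measure $\mu^\tau_\Lambda$ lives on colourings equal to $\tau$ outside $\Lambda$, with weights
$$\exp\big(\beta\cdot\#\{\text{satisfied edges of }\bar E(\Lambda)\}\big).$$
We write $\mu^k_\Lambda$ when $\tau\equiv k$. The measure $\mu^{\rm free}_\Lambda$ on colourings of $\Lambda$ is defined with $E(\Lambda)$ in place of $\bar E(\Lambda)$.

A *Gibbs state* is a measure whose conditional law in each box $\Lambda$, given the colouring $\tau$ outside, is $\mu^\tau_\Lambda$. Let $\mu^k$ and $\mu^{\rm free}$ be any subsequential weak limits of $\mu^k_{\Lambda_n}$ and $\mu^{\rm free}_{\Lambda_n}$; these are Gibbs states. The *pressure* $f(\beta)$ is the limit of $|\Lambda_n|^{-1}$ times the logarithm of the total weight. It is convex and does not depend on the boundary condition.

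**Theorem.** *Let $0<\varepsilon<1/2$ and $q+r\ge10^8\varepsilon^{-2}$. There is $\beta_c\in(0,\infty)$ with the following properties.*

- **(a)** *For $\beta<\beta_c$, the only Gibbs state is $\mu^{\rm free}$.*
- **(b)** *For $\beta\le\beta_c$, we have $\mu^{\rm free}(\sigma_x=k)<\varepsilon$ for every site $x$ and every colour $k$.*
- **(c)** *For $\beta\ge\beta_c$, we have $\mu^k(\sigma_x=k)>1-\varepsilon$ for every site $x$ and every visible colour $k$.*
- **(d)** *The transition is of first order: $f'(\beta_c-)\le2\varepsilon$ and $f'(\beta_c+)\ge2-2\varepsilon$.*

*In particular, the $q$ ordered states $\mu^1,\dots,\mu^q$ are distinct for $\beta\ge\beta_c$, and at $\beta_c$ they coexist with the disordered state $\mu^{\rm free}$.*

### Earlier proofs

The model is due to Tamura, Tanaka and Kawashima [13]. The theorem, with an unspecified threshold for $q+r$, is the main result of van Enter, Iacobelli and Taati [5]. Their proof follows Laanait, Messager, Miracle-Solé, Ruiz and Shlosman [9]. It needs two abstract contour models, cluster-expansion bounds, truncated weights, an induction on contour diameter, and derivative estimates for the truncated pressures.

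The announcement [4] indicates a second route, adapting the proof of Kotecký and Shlosman [8]. That route needs reflection positivity on a torus, the chessboard estimate, and bounds for the resulting periodic patterns. It gives coexistence at some temperature, but does not by itself give (a).

For $r=0$ there are direct proofs with far better thresholds [10, 1]. The sharp condition $q>4$ was obtained in [2], and has a short proof by Ray and Spinka [12]. These proofs use self-duality or the associated loop representation. When $r>0$, the extra weight on isolated sites destroys this self-duality.

### What is new

The contribution is the proof. Since no symmetry exchanges order and disorder, a Peierls argument must control ordered and disordered partition functions in regions of arbitrary shape. Pirogov–Sinai theory does this by induction [14].

Here a few lines (Lemma 1) bound both partition functions from above by the same exponential of the volume, at every temperature. These upper bounds, with a companion bound on probabilities, suffice for the Peierls estimates (Lemmas 2 and 3). We never need to decide which phase is stable. The only outside tools are the Holley and FKG inequalities and the classical count of circuits.

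The bond representation and its monotonicity come from [5], and are rederived below. Conditioning on the lexicographic past is a known device. The left-hand inequalities of Lemma 1 are essentially in Liggett and Steif [11, Section 4], and Gamarnik and Katz [6] use such conditioning to represent the pressure. To my knowledge, it has not previously been used to prove a first-order transition.

## 2. The bond model

Put
$$v=\mathrm e^\beta-1,\qquad \lambda=Q^{-1/4},\qquad \delta=5000\lambda^2 .$$
The hypothesis gives $\lambda^2\le10^{-4}$, $\delta\le\varepsilon/2$ and $1/Q<\varepsilon/2$. Constants in $O(n)$ depend only on $q,r,\beta$. Since $4|S|=2|E(S)|+|\partial S|$, the number $|\partial S|$ is even and
$$Q^{|E(S)|/2}=Q^{|S|}\lambda^{|\partial S|}.\tag{1}$$

A bond configuration $\omega$ is a set of edges, called *open*; the other edges are *closed*. Its *clusters* are the components of $(\mathbb Z^2,\omega)$, and $\leftrightarrow$ denotes connection by an open path. Give a cluster weight $Q$ if it is a single site, weight $q$ if it is larger but finite, and weight $1$ if it is infinite.

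Let $D$ be a finite set of edges and $\xi$ a configuration outside $D$. Define a probability measure on the sets $\eta\subseteq D$ by
$$\phi^\xi_D(\eta)\ \propto\ v^{|\eta|}\prod_C\operatorname{weight}(C).$$
The product runs over the clusters of $\eta\cup\xi$ that meet a fixed finite set $V$ containing the endpoints of $D$. The choice of $V$ affects only the normalisation. Conditioning on the states of some edges gives a measure of the same form on the remaining edges. We write $\xi=+$ for "all open" and $\xi=-$ for "all closed".

When $D=E(S)$ we take $V=S$, call the above weight $w^\xi_S(\eta)$, and put $Z^\xi_S=\sum_\eta w^\xi_S(\eta)$. Thus
$$w^+_S(E(S))=v^{|E(S)|},\qquad w^-_S(\varnothing)=Q^{|S|}.\tag{2}$$

**Monotonicity.** We use two standard inequalities [7, Theorems 4.8 and 4.11]. Let $\nu,\nu'$ be strictly positive probability measures on the subsets of $D$. Suppose that
$$\nu(e\text{ open}\mid\eta\text{ off }e)\le\nu'(e\text{ open}\mid\eta'\text{ off }e)\quad\text{for all }e\text{ and all }\eta\subseteq\eta'.$$
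Then $\nu(A)\le\nu'(A)$ for every increasing event $A$ (Holley). If the hypothesis holds with $\nu'=\nu$, then any two decreasing events are positively correlated under $\nu$ (FKG).

Given all other edges, the odds that $e=xy$ is open depend as follows on the configuration without $e$.

| Situation of $x$ and $y$ | Odds |
|---|---|
| both isolated | $vq/Q^2$ |
| exactly one isolated | $v/Q$ |
| neither isolated; in different clusters, not both infinite | $v/q$ |
| in the same cluster, or both in infinite clusters | $v$ |

The odds are nondecreasing down the table, and opening edges can only move us down. So $\phi^\xi_D$ satisfies FKG and is stochastically increasing in $\xi$ and in $\beta$.

**Infinite volume.** It follows that $\phi^+_D$ decreases stochastically as $D$ grows. It therefore converges to a measure $\phi$ that is invariant under all lattice symmetries. This measure has two properties.

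- **(P1)** Given any nonempty event that depends on finitely many edges outside $D$, the law of $\omega\cap D$ is a mixture of the measures $\phi^\xi_D$. In particular, it lies stochastically between $\phi^-_D$ and $\phi^+_D$.
- **(P2)** Given that $\partial S$ is closed, the law of $\omega\cap E(S)$ is $\phi^-_{E(S)}$.

Both hold for $\phi^+_{D'}$ with $D'$ large, and pass to the limit. For (P1), note that for fixed $D$ there are only finitely many distinct measures $\phi^\xi_D$, all strictly positive.

In a box $\Lambda=\Lambda_n$, the boundary condition affects only the $O(n)$ clusters that contain border sites. Together with (P1), this gives, uniformly in $\xi$ and $\eta$,
$$w^\xi_\Lambda(\eta)=\mathrm e^{O(n)}w^+_\Lambda(\eta),\qquad
\phi\big(\omega\cap E(\Lambda)=\eta\big)=\mathrm e^{O(n)}\,\frac{w^+_\Lambda(\eta)}{Z^+_\Lambda}.\tag{3}$$

Finally, put
$$\theta=\phi(0\leftrightarrow\infty),\qquad \theta_n=\phi^+_{\bar E(\Lambda_n)}(0\leftrightarrow\Lambda_n^c).$$
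We have $\theta_n\ge\theta$ by (P1), and $\limsup_n\theta_n\le\phi(0\leftrightarrow\Lambda_m^c)$ for each $m$. Hence $\theta_n\to\theta$, and $\theta$ is nondecreasing in $\beta$.

## 3. The key inequality

We say that a set of edges is open, or closed, if all its edges are.

**Lemma 1.** *For every $\beta>0$ there are $a,b\in(0,1]$ with $v/a=\sqrt Q/b$ such that, for every finite edge set $D$,*
$$\phi(D\text{ open})\le a^{|D|}\le\phi^+_D(D\text{ open}),$$
$$\phi(D\text{ closed})\le b^{|D|}\le\phi^-_D(D\text{ closed}).$$

*Proof.* Order the edges lexicographically by their midpoints. Let
$$a_e=\sup_P\ \phi(e\text{ open}\mid P\text{ open}),$$
where $P$ ranges over the finite sets of edges preceding $e$. For $e\in D$, let $D_e$ be the set of edges of $D$ preceding $e$. Then
$$\phi(e\text{ open}\mid D_e\text{ open})\ \le\ a_e\ \le\ \phi^+_{D\setminus D_e}(e\text{ open})\ =\ \phi^+_D(e\text{ open}\mid D_e\text{ open}).$$
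The first inequality holds because $D_e$ is one of the sets $P$. The second follows from (P1), because every $P$ is disjoint from $D\setminus D_e$. Multiplying over $e\in D$ gives
$$\phi(D\text{ open})\le\prod_{e\in D}a_e\le\phi^+_D(D\text{ open}).$$

By translation invariance, $a_e$ has one value $a_1$ on horizontal edges and one value $a_2$ on vertical edges. Reflecting $D$ in the diagonal exchanges its numbers of horizontal and vertical edges, and leaves the two outer terms unchanged. The geometric mean of the inequalities for $D$ and for its reflection is the first claim, with $a=\sqrt{a_1a_2}$. The same argument with "closed" and $-$ gives $b$.

Now take $D=E(\Lambda)$ with $\Lambda=\Lambda_n$. By (1)–(3), both bounds on $a^{|D|}$ equal $\mathrm e^{O(n)}v^{|D|}/Z^+_\Lambda$, and both bounds on $b^{|D|}$ equal $\mathrm e^{O(n)}Q^{|D|/2}/Z^+_\Lambda$. Hence
$$Z^+_\Lambda=\mathrm e^{O(n)}(v/a)^{|E(\Lambda)|}=\mathrm e^{O(n)}(\sqrt Q/b)^{|E(\Lambda)|}.\tag{4}$$
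Since $|E(\Lambda)|$ has order $n^2$, this forces $v/a=\sqrt Q/b$. ∎

Write $z=v/a=\sqrt Q/b$, so that $z\ge\lambda^{-2}$. Substituting (1) and (2) into Lemma 1 gives, for every finite $S$,
$$Z^+_S\le z^{|E(S)|},\tag{5}$$
$$Z^-_S\le\lambda^{-|\partial S|}z^{|E(S)|}\le\lambda^{|\partial S|}z^{|\bar E(S)|},\tag{6}$$
$$\phi(E(S)\text{ closed})\le Q^{|S|}\lambda^{|\partial S|}z^{-|E(S)|}.\tag{7}$$

## 4. Two Peierls estimates

A finite set containing $j\ge1$ sites of one row has at least $2j+2$ boundary edges: two in each of $j$ columns, and two in that row.

Call a finite nonempty set of sites *simple* if both it and its complement are connected in $\mathbb Z^2$. Its boundary edges are then dual to a self-avoiding circuit. If the set contains $0$ and has $2\ell$ boundary edges, this circuit crosses one of the first $\ell$ edges of the positive horizontal axis. This gives the classical count
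$$\#\{S\text{ simple}:\ 0\in S,\ |\partial S|=2\ell\}\le\ell\,3^{2\ell-1}\le16^\ell.\tag{8}$$

**Lemma 2.** *For every $\beta>0$, the cluster $C_0$ of the origin satisfies $\phi(1<|C_0|<\infty)\le\delta$.*

*Proof.* On this event, let $S$ be the complement of the infinite component of $\mathbb Z^2\setminus C_0$. Then $S$ is simple and contains $0$ and a neighbour of $0$, so $|\partial S|\ge6$. Moreover, the following event $A_S$ occurs: $\partial S$ is closed, and one non-singleton cluster contains all border sites of $S$.

Fix such a set $S$. On $A_S$, the configuration $\eta=\omega\cap E(S)$ satisfies $w^-_S(\eta)=q\,w^+_S(\eta)$, since only the cluster of the border sites changes weight. Summing over these $\eta$ and using (P2), (5) and (7), we get
$$\phi(A_S)=\phi(\bar E(S)\text{ closed})\sum_\eta\frac{w^-_S(\eta)}{w^-_S(\varnothing)}
\le\phi(E(S)\text{ closed})\,\frac{qZ^+_S}{Q^{|S|}}\le q\lambda^{|\partial S|}.$$
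By (8) and $q\le\lambda^{-4}$, the sum over $S$ is at most
$$\lambda^{-4}\sum_{\ell\ge3}(16\lambda^2)^\ell=\frac{4096\lambda^2}{1-16\lambda^2}\le\delta.\qquad∎$$

**Lemma 3.** *For every $\beta>0$, either $\theta=0$ or $\theta\ge1-\delta$.*

*Proof.* Let $H$ be the set of sites in finite clusters, and let $\Lambda=\Lambda_n$. Call the nearest-neighbour components of $H\cap\Lambda$ *holes*. A site just outside a hole lies outside $\Lambda$ or in an infinite cluster. In either case it is joined to infinity by a lattice path avoiding the hole, so holes are simple. Distinct holes have disjoint edge boundaries.

*Step 1: the cost of holes.* We claim that, uniformly in $F\subseteq\Lambda$,
$$\phi(F\text{ is a union of holes})\le\mathrm e^{O(n)}\lambda^{|\partial F|}.\tag{9}$$

Put $S=\Lambda\setminus F$. On the event in (9), every site of $S$ adjacent to $F$ lies in an infinite cluster. So all edges between $S$ and $F$ are closed, and $\omega\cap E(\Lambda)=\eta\cup\zeta$ with $\eta\subseteq E(S)$ and $\zeta\subseteq E(F)$. Furthermore,
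$$w^+_\Lambda(\eta\cup\zeta)\le w^+_S(\eta)\,w^-_F(\zeta).$$
Indeed, a finite cluster counted on the left contains no border site of $\Lambda$, so it is a finite cluster of $\omega$. If it lies in $F$, it is counted in $w^-_F(\zeta)$. Otherwise it lies in $S$ and has no site adjacent to $F$. It then contains no border site of $S$, and is counted in $w^+_S(\eta)$. All other cluster weights on the right are at least $1$.

Summing over $\eta$ and $\zeta$ and using (3)–(6), we bound the probability in (9) by
$$\mathrm e^{O(n)}\frac{Z^+_SZ^-_F}{Z^+_\Lambda}\le\mathrm e^{O(n)}\lambda^{|\partial F|}\,z^{|E(S)|+|\bar E(F)|-|E(\Lambda)|}.$$
The sets $E(S)$ and $\bar E(F)$ are disjoint subsets of $\bar E(\Lambda)$, so the exponent of $z$ is at most $|\partial\Lambda|=O(n)$. This proves (9).

*Step 2: runs of sites in $H$.* Fix $j\ge1$. Let $X$ be the sum of $|\partial T|$ over the holes $T$ with $|\partial T|>2j$. Put $t=16\mathrm e^2\lambda^2$ and $s_j=\sum_{\ell>j}t^\ell$. Sum over the possible families of such holes, applying (9) to the union of each family. By (8),
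$$\mathbb E_\phi[\mathrm e^X]\le\mathrm e^{O(n)}\prod_{\substack{T\subseteq\Lambda\text{ simple}\\|\partial T|>2j}}\Big(1+(\mathrm e\lambda)^{|\partial T|}\Big)\le\exp\big(O(n)+|\Lambda|s_j\big).$$
Jensen's inequality gives $\mathbb E_\phi[X]\le O(n)+|\Lambda|s_j$.

Let $R_j$ be the event that $(1,0),\dots,(j,0)\in H$ and $(j+1,0)\notin H$. For large $n$, there are $(2n+1)(2n+2-j)$ translates of $R_j$ whose first $j$ sites lie in $\Lambda$. When one occurs, those sites lie in a hole with more than $2j$ boundary edges, so the edge from its $j$th site to the next is counted by $X$. Different translates give different edges. Therefore
$$(2n+1)(2n+2-j)\,\phi(R_j)\le O(n)+(2n+1)^2s_j.$$
Letting $n\to\infty$ gives $\phi(R_j)\le s_j$. Since $t\le120\lambda^2\le0.012$,
$$\sum_{j\ge1}\phi(R_j)\le\frac{t^2}{(1-t)^2}\le t\le\delta.$$

*Step 3: runs end if $\theta>0$.* Let $Y$ be the number of sites among $(1,0),\dots,(N,0)$ that are not in $H$. If two such sites $x,y$ are at distance greater than $2m+1$, then $\bar E(x+\Lambda_m)$ and $\bar E(y+\Lambda_m)$ are disjoint. In that case (P1) gives
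$$\phi(x,y\notin H)\le\phi\big(x\leftrightarrow(x+\Lambda_m)^c,\ y\leftrightarrow(y+\Lambda_m)^c\big)\le\theta_m^2.$$
By Cauchy–Schwarz,
$$\phi(Y>0)\ge\frac{(\mathbb E_\phi Y)^2}{\mathbb E_\phi[Y^2]}\ge\frac{N^2\theta^2}{(4m+3)N+N^2\theta_m^2}.$$
Suppose $\theta>0$. Letting $N\to\infty$ and then $m\to\infty$ shows that almost surely $(i,0)\notin H$ for some $i\ge1$. Hence
$$1-\theta=\phi\big((1,0)\in H\big)=\sum_{j\ge1}\phi(R_j)\le\delta.\qquad∎$$

## 5. Proof of the theorem

Define $\beta_c=\inf\{\beta>0:\theta>0\}$. By (P1) and the table, the odds under $\phi$ that a given edge is open lie between $v/Q^2$ and $v$. For small $\beta$ we have $\theta\le4v<1-\delta$, so $\theta=0$ by Lemma 3. For large $\beta$ we have $\phi(|C_0|>1)>\delta$, so $\theta>0$ by Lemma 2. Thus $0<\beta_c<\infty$, and the two lemmas give
$$\phi(|C_0|>1)\le\delta\quad\text{for }\beta<\beta_c,\qquad\qquad\theta\ge1-\delta\quad\text{for }\beta>\beta_c.\tag{10}$$

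**The coupling.** We return to colours through the Edwards–Sokal coupling [3, 5]. Give a pair $(\sigma,\eta)$ weight $v^{|\eta|}$ if $\sigma$ satisfies every edge of $\eta$, and weight $0$ otherwise. For a box $\Lambda$, this defines a law $P^\tau_\Lambda$ on pairs with $\sigma=\tau$ outside $\Lambda$ and $\eta\subseteq\bar E(\Lambda)$. For any finite $S$, it defines a law $P^{\rm free}_S$ on colourings of $S$ and sets $\eta\subseteq E(S)$.

Since $1+v=\mathrm e^\beta$, the colour marginals are the Potts measures. Counting the colourings compatible with $\eta$ gives the following.

- Under $P^{\rm free}_\Lambda$, the law of $\eta$ is $\phi^-_{E(\Lambda)}$. Given $\eta$, each isolated site has a uniform colour, independent of the other colours.
- Under $P^\tau_\Lambda$, the law of $\eta$ is $\phi^+_{\bar E(\Lambda)}$ conditioned on the decreasing event that a compatible colouring exists. If $\tau\equiv k$ is visible, this condition always holds, and every site connected to $\Lambda^c$ has colour $k$.

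**Parts (b) and (c).** Let $x\ne y$ be sites of $\Lambda$. For $\beta<\beta_c$, (P1) and (10) show that $x$ is isolated under $\phi^-_{E(\Lambda)}$ with probability at least $1-\delta$. Hence, for every colour $k$,
$$\mu^{\rm free}_\Lambda(\sigma_x=k)\le\delta+1/Q,\qquad\mu^{\rm free}_\Lambda(\sigma_x=\sigma_y)\le\delta+1/Q.\tag{11}$$
For $\beta>\beta_c$ and visible $k$, (P1) and (10) give
$$\mu^k_\Lambda(\sigma_x=k)\ge\phi^+_{\bar E(\Lambda)}(x\leftrightarrow\Lambda^c)\ge1-\delta.\tag{12}$$
Finite-volume probabilities are continuous in $\beta$, so (11) and (12) both hold at $\beta_c$ as well. Since $\delta+1/Q<\varepsilon$, letting $\Lambda$ grow proves (b) and (c).

**Part (d).** The $\beta$-derivative of the logarithm of the Potts partition function is the expected number of satisfied edges. With free boundary condition and $\beta\le\beta_c$, (11) bounds it above by $\varepsilon|E(\Lambda)|\le2\varepsilon|\Lambda|$. With boundary colour $1$ and $\beta\ge\beta_c$, (12) bounds it below by $(1-2\delta)|\bar E(\Lambda)|\ge(2-2\varepsilon)|\Lambda|$. Integrate in $\beta$, divide by $|\Lambda|$, and let $\Lambda$ grow. For $0<h<\beta_c$ this yields
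$$f(\beta_c)-f(\beta_c-h)\le2\varepsilon h,\qquad f(\beta_c+h)-f(\beta_c)\ge(2-2\varepsilon)h,$$
which proves (d).

**Part (a).** We show that $\theta=0$ implies uniqueness, as it does for the ordinary Potts model [7, Theorem 6.10].

Let $A$ be an event depending on the colours in a finite set $\Delta$. Take a box $\Lambda\supseteq\Delta+\Lambda_m$, and let $\mathcal K$ be the union of the clusters of $\eta$ that meet $\Delta$.

Fix $K$ with $\Delta\subseteq K\subseteq\Lambda$. Given that $\partial K$ is closed, the colours and edges inside $K$ have law $P^{\rm free}_K$, whatever $\tau$ is. Therefore
$$P^\tau_\Lambda(A,\ \mathcal K=K)=P^{\rm free}_K(A,\ \mathcal K=K)\;P^\tau_\Lambda(\partial K\text{ closed}).$$
By FKG, conditioning $\phi^+_{\bar E(\Lambda)}$ on a decreasing event can only raise the probability that $\partial K$ is closed. So the last factor is smallest when $\tau\equiv1$. Summing over $K$ gives
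$$\mu^\tau_\Lambda(A)\ge P^1_\Lambda(A,\ \mathcal K\subseteq\Lambda)\ge\mu^1_\Lambda(A)-\phi^+_{\bar E(\Lambda)}(\Delta\leftrightarrow\Lambda^c)\ge\mu^1_\Lambda(A)-|\Delta|\theta_m.$$
The same holds for the complement of $A$, so $|\mu^\tau_\Lambda(A)-\mu^1_\Lambda(A)|\le|\Delta|\theta_m$ for every $\tau$.

Averaging over $\tau$, we see that any two Gibbs states differ on $A$ by at most $2|\Delta|\theta_m$. For $\beta<\beta_c$ we have $\theta_m\to\theta=0$, so they coincide. This proves (a) and completes the proof. ∎

**Remark 1 (the transition point).** Let $\pi$ be the $\phi$-probability that a given edge is open. Lemma 1 for a single edge gives $\pi\le a/b=v/\sqrt Q\le1/(1-\pi)$. By (10), $\pi\le1/4$ for $\beta<\beta_c$ and $\pi\ge\theta/4\ge3/16$ for $\beta>\beta_c$. Hence
$$\tfrac3{16}\sqrt Q\le\mathrm e^{\beta_c}-1\le\tfrac43\sqrt Q .$$
This recovers the asymptotic relation $\beta_c\sim\frac12\log(q+r)$ noted in [5].

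**Remark 2 (scope).** Sections 2–4 hold unchanged for real $q\ge1$ and $r\ge0$. The contour analysis of [5] also treats the pressure of the bond model for $0<q<1$. In that range there is no spin model and monotonicity fails, so the present argument does not apply.
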